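\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\h}[1]{\mathfrak{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title[The Hahn holomorphic Fredholm theorem]{Hahn meromorphic functions and a short proof of the Hahn holomorphic Fredholm theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
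M\"uller and Strohmaier extended the analytic Fredholm theorem to operator valued functions that are given near a branch point by convergent generalized power series. We give a short proof of their theorem, in its full generality, starting from the definitions. Up to an invertible factor, the germ to be inverted is algebraic over the field of scalar germs, so it is either invertible or a zero divisor. The same argument applies at the branch point and at all other points. It uses neither determinants nor the classical analytic Fredholm theorem.
\end{abstract}

\maketitle

\section{Introduction}

Near a threshold of the continuous spectrum, a resolvent often has an expansion in monomials
\[
z^\alpha(-\log z)^{-\beta},\qquad z\to 0,
\]
that no finite branched covering turns into a Laurent series. The Laplacian on an even dimensional Euclidean space is the basic example. To treat such singularities, M\"uller and Strohmaier \cite{MS} introduced Hahn holomorphic and Hahn meromorphic functions, which are sums of convergent series of the type considered by Hahn \cite{Hahn}. Their main result \cite[Theorem 4.1]{MS} is an analytic Fredholm theorem for these functions. It has since been used in low energy scattering theory and for relative trace formulas (see e.g.\ \cite{SW,HSW,HS}). These papers quote the theorem from \cite{MS}, and we know of no other proof of it.

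The proof in \cite{MS} has three layers. The first is a function theory, built on the formal theory of Hahn series and on Neumann's lemma \cite{Neumann} on well-ordered semigroups. The second adapts the argument of \cite[Theorem VI.14]{RS} to a neighborhood of zero: a block formula reduces the problem to a matrix, which is inverted by means of its determinant and Cramer's rule. (For ordinary holomorphic families this reduction is often phrased as a Grushin problem, see \cite{SZ}.) The third invokes the classical analytic and meromorphic Fredholm theorems on the rest of the domain.

We keep the familiar splitting of a compact operator into a small part and a part of finite rank, and simplify each of these layers. Series are measured by their absolute sum at a point of the positive axis. In this norm multiplication by a monomial is only a rescaling, so negative exponents need no separate treatment, and inversion is the geometric series in a Banach algebra. The block formula, the determinant and Cramer's rule are replaced by the textbook fact that an element of a finite dimensional algebra over a field is invertible or a zero divisor. Finally, this gives the same alternative at every point of the domain, so the global statement follows from connectedness alone. No result of \cite{MS} is used, and neither is Neumann's lemma or any earlier Fredholm theorem.

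The preparatory material draws on known ideas. For real exponents, weighted $\ell^1$-norms on generalized power series were used by van den Dries and Speissegger \cite{DS}; for convergent Neumann series with operator coefficients see also \cite[Appendix B]{CDDM}. Lemma \ref{lem:tame} combines the well-ordering part of Neumann's lemma with \cite[Lemma 2.8]{MS}. We prove the two together by an induction on initial segments, of the kind used in the theory of well-partial-orders \cite{Higman,dJP}. Another short route to the formal inversion of Hahn series is due to Poonen \cite{Poonen}.

Section \ref{sec:holo} recalls the definitions and contains the one lemma on supports that we need. In section \ref{sec:mero} we describe the germs of Hahn meromorphic functions as an algebra of series. The Fredholm theorem is stated and proved in section \ref{sec:fred}.

\section{Hahn holomorphic functions and their supports}\label{sec:holo}

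The setting is that of \cite{MS}. Adjoin a point $0$ to the logarithmic cover of $\C\setminus\{0\}$, with the discs $D_\rho=\{|z|<\rho\}$ as a basis of its neighborhoods. Fix an open subset $Y$ of the cover that contains an interval $(0,\delta)$ of the positive axis, and put $Y_0=Y\cup\{0\}$. Neighborhoods will be taken in $Y_0$.

Fix also a linearly ordered abelian group $\Gamma$, write $\Gamma_0^+=\{\gamma\in\Gamma\mid\gamma\ge0\}$, and let $(e_\gamma)_{\gamma\in\Gamma}$ be zero-free holomorphic functions on some $Y\cap D_\varepsilon$ such that $e_{\alpha+\beta}=e_\alpha e_\beta$ and
\begin{equation}\label{eq:E}
\|e_\gamma\|_\rho:=\sup_{z\in Y\cap D_\rho}|e_\gamma(z)|\longrightarrow 0\quad\text{as }\rho\to0,\qquad\text{for every }\gamma>0.
\end{equation}
For $S\subset\Gamma$ let $\langle S\rangle$ be the set of finite sums of elements of $S$, the empty sum included, and put
\[
S_{<\gamma}=\{\alpha\in S\mid\alpha<\gamma\},\qquad S[\gamma]=(S-\gamma)\cap\Gamma_0^+.
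\]

\begin{definition}[\cite{MS}]\label{def:holo}
A set $W\subset\Gamma_0^+$ is \emph{weakly monotonous} if for every sufficiently small $x>0$ there is a $\rho\in(0,x]$ with
\begin{equation}\label{eq:wm}
\|e_\gamma\|_\rho\le|e_\gamma(x)|\qquad\text{for all }\gamma\in W.
\end{equation}
A well-ordered set $S\subset\Gamma_0^+$ is \emph{admissible} if $S$ and all the sets $S[m]$, $m\in S$, are weakly monotonous.

Let $\cR$ be a Banach algebra. A continuous function $Y_0\to\cR$, holomorphic on $Y$, is \emph{Hahn holomorphic} if on some $Y\cap D_\rho$ it is the sum of a series $\sum a_\gamma e_\gamma$, $a_\gamma\in\cR$, whose support $\{\gamma\mid a_\gamma\ne0\}$ is countable, well-ordered and admissible, and which converges normally: $\sum\|a_\gamma\|\,\|e_\gamma\|_\rho<\infty$.
\end{definition}

Finite subsets of $\Gamma_0^+$ are weakly monotonous by \eqref{eq:E}. The property passes to subsets and to finite unions (take the smallest $\rho$). It passes from $W$ to $\langle W\rangle$ because the inequalities \eqref{eq:wm} can be multiplied, and hence also to sums $W+W'\subset\langle W\cup W'\rangle$.

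We will use the following translation invariant form of admissibility.

\begin{definition}
A set $S\subset\Gamma$ is \emph{tame} if it is well-ordered and $S[\gamma]$ is weakly monotonous for every $\gamma\in\Gamma$.
\end{definition}

Finite sets are tame, as are subsets, translates and finite unions of tame sets. A well-ordered set $S\subset\Gamma_0^+$ is tame exactly when it is admissible. Indeed, $S=S[0]$, and a non-empty $S[\gamma]$ equals $(m-\gamma)+S[m]$, where $m$ is the least element of $S$ with $m\ge\gamma$.

\begin{lemma}\label{lem:tame}
If $A$ and $B$ are tame, then so is $A+B$. If $A\subset\Gamma_0^+$ is tame, then so is $\langle A\rangle$.
\end{lemma}

\begin{proof}
Call $t\in\Gamma$ a \emph{cut} for $S$ if $S\subset(t+W)\cup S'$ with $W$ weakly monotonous and $S'$ tame. If every element of $S$ is less than or equal to some cut, then $S$ is tame. Indeed, $S_{<t}\subset S'$ is well-ordered for every cut $t$, so $S$ is well-ordered. If $S[\gamma]\neq\emptyset$, there is a cut $t\ge\gamma$, and $S[\gamma]\subset\big((t-\gamma)+W\big)\cup S'[\gamma]$ is weakly monotonous.

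For $A+B$ we use induction on the pair of order types of $A$ and $B$, ordered lexicographically. For $a\in A$ and $b\in B$,
\[
A+B\subset\big(a+b+A[a]+B[b]\big)\cup(A_{<a}+B)\cup(A+B_{<b}).
\]
The last two sets are tame by induction, so every $a+b$ is a cut.

For $\langle A\rangle$ we use induction on the order type of $A$, and may assume $A\ne\emptyset$. Every element of $\langle A\rangle$ is at most $ka$ for some $a\in A$ and some integer $k\ge1$. Sorting sums according to whether or not they have at least $k$ terms $\ge a$ gives
\[
\langle A\rangle\subset\big(ka+\langle A\cup A[a]\rangle\big)\cup\bigcup_{j=0}^{k-1}\big(\langle A_{<a}\rangle+\underbrace{A+\dots+A}_{j}\big).
\]
The union over $j$ is tame by induction and the first part, so $ka$ is a cut.
\end{proof}

\section{Germs of Hahn meromorphic functions}\label{sec:mero}

\begin{definition}[\cite{MS}]\label{def:mero}
A meromorphic function $f$ on $Y$ with values in $\cR$ is \emph{Hahn meromorphic} if near $0$ there is a scalar Hahn holomorphic function $q$, with non-zero series, such that $qf$ is Hahn holomorphic near $0$. The \emph{Hahn series} of $f$ is the formal quotient of the series of $qf$ by that of $q$.
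\end{definition}

Let $\cM(\cR)$ be the space of formal series $\h a=\sum_{\gamma\in\Gamma} a_\gamma e_\gamma$, $a_\gamma\in\cR$, that have tame support and satisfy
\[
N_x(\h a):=\sum_\gamma\|a_\gamma\|\,|e_\gamma(x)|<\infty\qquad\text{for all sufficiently small }x>0.
\]
Such a series has countable support. Let $\cO(\cR)\subset\cM(\cR)$ consist of the series supported in $\Gamma_0^+$.

Each coefficient $\sum_{\alpha+\beta=\gamma}a_\alpha b_\beta$ of a product $\h a\h b$ is a finite sum. Otherwise the $\alpha$ that occur would contain a strictly increasing sequence, and the corresponding $\beta$ would be a strictly decreasing sequence in $\supp\h b$. Moreover, $N_x(\h a\h b)\le N_x(\h a)N_x(\h b)$. By Lemma \ref{lem:tame}, $\cM(\cR)$ is therefore an algebra over the commutative ring $\K:=\cM(\C)$, which contains every $e_\gamma$.

\begin{proposition}\label{prop:germs}
Let $\cR$ be a Banach algebra.
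\begin{enumerate}[a)]
\item Every $\h a\in\cM(\cR)$ sums to a holomorphic function $a(z)$ on a punctured neighborhood of $0$, and summation respects sums and products. If $\h a\ne0$, then $a$ has no zeros in some punctured neighborhood of $0$.
\item If $\cR$ is unital, $\h h\in\cO(\cR)$ and $\|h_0\|<1$, then $1-\h h$ is invertible in $\cO(\cR)$.
\item $\K$ is a field.
\item Summation identifies $\cO(\cR)$ and $\cM(\cR)$ with the germs at $0$ of Hahn holomorphic and of Hahn meromorphic functions, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\h a\in\cO(\cR)$ and small $x$, \eqref{eq:wm} provides a $\rho$ with $\sum\|a_\gamma\|\,\|e_\gamma\|_\rho\le N_x(\h a)<\infty$. Thus $\h a$ converges normally, and \eqref{eq:E} and dominated convergence give
\begin{equation}\label{eq:tail}
\sum_{\gamma>0}\|a_\gamma\|\,\|e_\gamma\|_\rho\longrightarrow0\qquad\text{as }\rho\to0.
\end{equation}

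a) Let $\h a\ne0$ and $m=\min\supp\h a$, and apply this to $e_{-m}\h a\in\cO(\cR)$. It follows that $\h a$ converges absolutely and locally uniformly on some $Y\cap D_\rho$, and that $e_{-m}(z)a(z)\to a_m\ne0$ as $z\to0$. Absolutely convergent series may be added and multiplied term by term.

b) The set $S=\langle\supp\h h\rangle$ is tame by Lemma \ref{lem:tame}. The series supported in $S$ with finite norm $N_x$ form a weighted $\ell^1$-space, which is a Banach algebra. For all small $x$ we have $N_x(\h h)<1$ by \eqref{eq:tail}, so $\sum_{n\ge0}\h h^n$ converges in this algebra to an inverse of $1-\h h$. In particular it converges coefficientwise, so its sum does not depend on $x$.

c) A non-zero element of $\K$ has the form $a_me_m(1-\h h)$ with $a_m\neq0$, $\h h\in\cO(\C)$ and $h_0=0$. It is invertible by b).

d) Summation is injective by a). Normal convergence on $Y\cap D_\rho$ implies $N_x<\infty$ for small $x$, so the series of a Hahn holomorphic function lies in $\cO(\cR)$. Conversely, by \eqref{eq:tail} the sum of $\h a\in\cO(\cR)$, with value $a_0$ at $0$, is Hahn holomorphic near $0$. By c), the quotient in Definition \ref{def:mero} lies in $\cM(\cR)$, and by a) it sums to $f$. Conversely, for every $\h a\in\cM(\cR)$ there is a $\gamma\ge0$ with $e_\gamma\h a\in\cO(\cR)$, and we may take $q=e_\gamma$.
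\end{proof}

\section{The Hahn holomorphic Fredholm theorem}\label{sec:fred}

Let $\cB(\cH)$ and $\cK(\cH)$ be the algebras of bounded and of compact operators on a complex Hilbert space $\cH$. The \emph{singular coefficients} of a Hahn meromorphic function are, at $0$, the coefficients of $e_\gamma$ with $\gamma<0$ in its Hahn series and, at $p\in Y$, the coefficients of the principal part of its Laurent series. For a Hahn holomorphic function they all vanish, so the following statement includes that case.

\begin{theorem}[{\cite[Theorem 4.1]{MS}}]\label{thm:fred}
Let $Y_0$ be connected and let $f$ be a Hahn meromorphic function with values in $\cK(\cH)$. Assume that some finite dimensional subspace $\cH_0\subset\cH$ contains the ranges of all singular coefficients of $f$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\Id-f(z)$ is invertible at no point of $Y_0$.
\item $\Id-f(z)$ is invertible outside a set that has no accumulation point in $Y_0$. The inverse is Hahn meromorphic, and all its singular coefficients have finite rank.
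\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p\in Y_0$ and let $\h f$ be the series of $f$ at $p$. If $p=0$, write $\cM=\cM(\cB(\cH))$ and $\cO=\cO(\cB(\cH))$. If $p\ne0$, let $\cM$, $\cO$ and $\K$ denote instead the Laurent series at $p$ of meromorphic $\cB(\cH)$-valued, holomorphic $\cB(\cH)$-valued and meromorphic scalar functions. In that case parts a)--c) of Proposition \ref{prop:germs}, with $p$ in place of $0$, are elementary facts about power series.

The constant coefficient $f_0$ of $\h f$ is compact, so the image of the unit ball under $f_0$ has a finite $\frac12$-net. Let $P$ be the orthogonal projection onto the span of this net and $\cH_0$, and let $n$ be its rank. Then $(\Id-P)\h f\in\cO$ and $\|(\Id-P)f_0\|\le\frac12$. By Proposition \ref{prop:germs} b), $\h u:=\Id-(\Id-P)\h f$ is invertible in $\cO$, and
\[
\Id-\h f=(\Id-\h g)\,\h u,\qquad\text{where}\quad\h g:=P\,\h f\,\h u^{-1}=P\h g.
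\]
The space $P\cM P$ consists of the $n\times n$ matrices over the field $\K$, and $\h g^{j+1}=(P\h g^jP)\,\h g$ for all $j\ge0$. Hence the commutative algebra $\K[\h g]$ of polynomials in $\h g$ lies in $\K\,\Id+(P\cM P)\h g$, and so has finite dimension over $\K$. Multiplication by $\Id-\h g$ is a $\K$-linear map of $\K[\h g]$ to itself. It therefore has a non-trivial kernel or is surjective.

\smallskip
\noindent\emph{Case 1: $(\Id-\h g)\h s=0$ for some non-zero $\h s\in\K[\h g]$.} Then $\h v:=\h u^{-1}\h s$ is non-zero and $(\Id-\h f)\h v=0$. By Proposition \ref{prop:germs} a), we have $v(z)\ne0$ and $(\Id-f(z))v(z)=0$ for all $z\ne p$ near $p$. So $\Id-f(z)$ is invertible nowhere in a punctured neighborhood of $p$.

\smallskip
\noindent\emph{Case 2: $(\Id-\h g)\h s=\Id$ for some $\h s\in\K[\h g]$.} Since $\h s$ commutes with $\h g$, it is a two-sided inverse of $\Id-\h g$. As $\h s=\Id+P\h g\h s$, we obtain
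\begin{equation}\label{eq:inv}
(\Id-\h f)^{-1}=\h u^{-1}\h s=\h u^{-1}+\h u^{-1}P\,\h g\h s\in\cM.
\end{equation}
So $\Id-f(z)$ is invertible everywhere in a punctured neighborhood of $p$, and the inverse is the sum of \eqref{eq:inv}. The series $\h u^{-1}$ has no negative exponents, and each coefficient of $\h u^{-1}P\h g\h s$ is a finite sum of operators that factor through $P$. Thus the coefficients of \eqref{eq:inv} with negative exponent have finite rank.

\smallskip
Every point of $Y_0$ therefore has a punctured neighborhood in which $\Id-f(z)$ is invertible either nowhere or everywhere. The two kinds of points form open sets, and these are disjoint because $Y_0$ has no isolated points. By connectedness one of them is all of $Y_0$.

If it is the first, then (i) holds, since invertibility at a point where $f$ is defined would persist nearby by continuity. If it is the second, then Case 2 occurs at every $p$, and the exceptional points accumulate nowhere in $Y_0$. By \eqref{eq:inv} the inverse is meromorphic at each $p\in Y$, and by \eqref{eq:inv} and Proposition \ref{prop:germs} d) it is Hahn meromorphic at $0$. Its singular coefficients have finite rank, as shown in Case 2. This is (ii).
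\end{proof}

\begin{rem}
The proof allows $\cH_0$ to depend on $p$. At a pole in $Y$ it is therefore enough that the singular coefficients have finite rank. Carried out on a domain in $\C$, the same argument proves the classical analytic and meromorphic Fredholm theorems for families of compact operators.
\end{rem}

At $0$ there may be infinitely many singular coefficients, and finite rank alone is then not enough.

\begin{example}
Let $\Gamma=\mathbb{Q}$, $e_\gamma(z)=z^\gamma$ and $Y=\{0<|z|<1,\ |\arg z|<\pi\}$. Let $P_k$ be the $k$-th coordinate projection in $\ell^2$ and put
\[
f(z)=\sum_{k=1}^\infty2^{-k}z^{-1/k}P_k.
\]
Then $zf(z)$ is Hahn holomorphic and every non-zero coefficient of $f$ has rank one. The operator $\Id-f(z)$ fails to be invertible precisely at the points $z=2^{-k^2}$ of $Y$, and these accumulate at $0$.
\end{example}

\end{document}
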